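\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\PVI{{\rm P6}}
\def\D{{\rm d}}
\def\diag{\mathop{\rm diag}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\off{\mathop{\rm off}\nolimits}
\def\Real{\mathop{\rm Re}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The sixth Painlev\'e equation as the scaling limit\\ of the resonant three-wave interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The scaling reduction of the resonant three-wave system is known to be integrated by the generic sixth Painlev\'e equation $\PVI$. We prove that this reduction also governs solutions which have no symmetry. At large distance, a class of global smooth solutions depending on arbitrary functions converges to it, with the generic $\PVI$ and explicit parameters. At every blow-up point, every smooth solution converges to a rational solution of the reduction. We list these rational limits, and we deduce the shape of the blow-up curve and the exact blow-up rate.
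\end{abstract}

\tableofcontents

\section{Introduction}

In $1+1$ dimensions, three resonant wave packets with distinct group velocities $c_j$ obey the system (3WRI)
\begin{equation}
u_{j,t}+c_j u_{j,x}=i\,\bar u_k\bar u_l .
\label{3W}
\end{equation}
Here $(j,k,l)$ is a cyclic permutation of $(1,2,3)$, and the bar is complex conjugation. With these signs the system is explosive: a smooth solution may become infinite in finite time \cite{Kaup,KRB}. After a relabelling and a change $x\to x-ct$, we may assume $c_1<c_2<c_3$ and $c_1<0<c_3$.

The system has a third order Lax pair \cite{ZM} and a scaling reduction \cite{FLMS,Kitaev},
\begin{equation}
u_j=\frac{|c_jt-x|^{i\beta_j}}{c_jt-x}\,\psi_j(x/t),\qquad \beta_1+\beta_2+\beta_3=0,
\label{red}
\end{equation}
with real constants $\beta_j$. Conte, Grundland and Musette \cite{CGM} integrated the reduced equations with the generic $\PVI$, whose four parameters are algebraic functions of the $\beta_j$ and of two first integrals $K_1,K_2$. Kakei and Kikuchi \cite{KK} found this link independently. Joshi, Kitaev and Treharne \cite{JKT} then gave direct formulae in terms of $\PVI$, including the physical reality conditions.

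These works concern solutions which are exactly of the form (\ref{red}). Such solutions depend on finitely many constants and are in general singular on the three lines $x=c_jt$. Our aim is to remove the symmetry assumption, by showing that the reduction is the limit of smooth solutions at both ends of the scale.
\begin{itemize}
\item \emph{Large scales} (Theorem \ref{thA}). The three lines $x=c_jt$ cut the plane into six sectors. A class of global smooth solutions, depending on arbitrary functions, converges in each sector to a solution of the reduction. The four parameters are computed explicitly and fill an open set, so the limit involves the generic $\PVI$.
\item \emph{Small scales} (Theorem \ref{thB}). For arbitrary smooth Cauchy data and at every blow-up point, the rescaled solution converges to a rational solution of the reduction, with $\beta_j=0$, $K_1=-n^2$, $K_2=0$ for an integer $n\ge1$. We give these limits in closed form and show that all of them occur.
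\end{itemize}
To our knowledge, $\PVI$ had not been obtained before as an asymptotic regime of (\ref{3W}), and the blow-up profiles of (\ref{3W}) had not been classified.

Section \ref{sMatrix} puts the reduction in matrix form. Section \ref{sFact} represents general solutions by a factorization problem. The large scales are treated in section \ref{sLarge}, and the small scales in sections \ref{sLocal} and \ref{sProfiles}. Section \ref{sLink} compares the results and methods with earlier work.

\section{The reduction and its two first integrals in matrix form}
\label{sMatrix}

Put
\[
d_j=(c_j-c_k)(c_j-c_l),\quad z_j=c_jx+c_kc_lt,\quad Z=\diag(z_j),\quad J=\diag(\sigma_j)=\diag(1,-1,1).
\]
Then $z_k-z_l=(c_k-c_l)(x-c_jt)$, so the six sectors are the six orderings of the $z_j$. We identify functions of $(x,t)$ with functions of $z\in\mathbb R^3$ which are invariant under translation along $(1,1,1)$. On such functions $\partial_t+c_j\partial_x=d_j\partial_j$, where $\partial_j=\partial/\partial z_j$.

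Define a matrix $W$ with zero diagonal by
\[
u_j=-i\,|d_kd_l|^{1/2}\,W_{kl},\qquad W^\dagger J=JW .
\]
The system (\ref{3W}) becomes $\partial_jW_{kl}=-W_{kj}W_{jl}$, $\sum_j\partial_jW=0$. This is the compatibility condition of
\begin{equation}
\partial_j\Psi=\left(-pE_j+[E_j,W]\right)\Psi,\qquad j=1,2,3,
\label{Lax}
\end{equation}
in which $E_j$ is the $j$-th diagonal matrix unit and $p$ is the spectral parameter.

In a sector, the reduction (\ref{red}) reads
\begin{equation}
W(rz)=r^{-1}r^{-\Theta}W(z)\,r^{\Theta}\quad(r>0),\qquad
\Theta=i\diag(b_j),\quad \beta_j=b_l-b_k .
\label{hom}
\end{equation}
A solution of the reduction is determined by the value at one point of the matrix
\[
V=[Z,W]+\Theta .
\]
Expanding the determinant gives
\begin{equation}
\det\Big(V-\frac{\tr V}{3}-\lambda\Big)
=-\lambda^3-\Big(K_1+\frac16\sum_j\beta_j^2\Big)\lambda
+2i\Big(K_2-\frac1{54}\prod_j(\beta_k-\beta_l)\Big),
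\label{char}
\end{equation}
where $K_1,K_2$ are the first integrals of \cite[\S4]{CGM}. Thus $\Theta$ and the eigenvalues of $V$ determine the parameters of $\PVI$.

\section{A factorization problem for the general solution}
\label{sFact}

We write $f^\sharp(p)=f(-\bar p)^\dagger$, which is the adjoint of $f(p)$ on the imaginary axis. We also write $f^{-\sharp}=(f^\sharp)^{-1}$ and $f_z=e^{-pZ}fe^{pZ}$, and $\off f$ is the off-diagonal part of $f$. The \emph{kernel} $\check f$ is defined by $f(p)=\int e^{-ps}\check f(s)\,\D s$. The Hardy spaces $\mathcal H^q_\pm$ of the half-planes $\pm\Real p>0$ consist of the functions in $L^q(i\mathbb R)$ whose kernel is supported in $\pm s\ge0$. We shall use Liouville's theorem in the following form.
\begin{itemize}
\item[(L)] A function in $L^1+L^\infty$ whose kernel is supported both in $s\ge0$ and in $s\le0$ is constant.
\end{itemize}

\subsection{From a symbol to a solution}

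A \emph{symbol} is a Hermitian matrix function $H$ on $i\mathbb R$ such that $(1+|p|)^N(H-J)$ is bounded for every $N$. Let $\Pi_+$ be the orthogonal projection on $\mathcal H^2_+$. A point $z$ is \emph{regular} if the Toeplitz operator $\mathcal T_z=\Pi_+H_z$ is invertible on $(\mathcal H^2_+)^3$, and \emph{singular} otherwise. The regular points form an open set, invariant under translation along $(1,1,1)$.

\begin{lemma}
\label{lDress}
At a regular point there is a unique matrix $m$ such that $m$ and $\mu=m^{-1}$ belong to $I+\mathcal H^2_+$ and $m^\sharp Jm=H_z$. One has $p(m-I)-m_1\in\mathcal H^2_+$ for a matrix $m_1(z)$. The matrix $W=\off m_1$ is a smooth solution of the 3WRI, and $\Psi=me^{-pZ}$ solves (\ref{Lax}). If $z$ is also regular for a second symbol $H'$, then
\begin{equation}
m_1-m_1'=\frac{J}{2\pi i}\int_{i\mathbb R}\mu'^\sharp\,(H-H')_z\,\mu\;\D p .
\label{comp}
\end{equation}
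\end{lemma}

\begin{proof}
The conditions imply $H_z\mu\in J+\mathcal H^2_-$, whose only solution is $\mu=I-\mathcal T_z^{-1}\Pi_+(H_z-J)$. Conversely, for this $\mu$, the function $\mu^\sharp H_z\mu-J$ is Hermitian and lies in $\mathcal H^1_-+\mathcal H^2_-$. It vanishes by (L). Hence $m=J(H_z\mu)^\sharp\in I+\mathcal H^2_+$ is the inverse of $\mu$.

The function $w=(H_z-J)\mu=(m-I)^\sharp J-J(\mu-I)$ is in $L^2$ with every polynomial weight, and it is smooth in $z$. The kernels of $m-I$ and $\mu-I$ are obtained by restricting the smooth function $\check w$ to the two half-lines. This gives the expansion of $m$, with $m_1=J\check w(0)$, and the same expansion for $\mu$, with $-m_1$. Consequently
\[
B_j:=(\partial_j\Psi)\Psi^{-1}=(\partial_jm)\mu-p\,mE_j\mu\ \in\ -pE_j+[E_j,m_1]+\mathcal H^1_++\mathcal H^2_+ .
\]
Since $\Psi^\sharp J\Psi=H$ is independent of $z$, we have $B_j^\sharp J+JB_j=0$. By (L), the remainder in $B_j$ vanishes and $W^\dagger J=JW$. This proves (\ref{Lax}).

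Finally, the integrand of (\ref{comp}) equals $(m\mu')^\sharp J-Jm'\mu$. It is integrable, and evaluating its kernel at $s=0^+$ gives (\ref{comp}).
\end{proof}

To first order in $H-J$ one finds $W_{kl}=\sigma_k\check H_{kl}(z_l-z_k)$. The three entries $H_{kl}$ therefore play the role of the Fourier transforms of the three waves.

\subsection{From Cauchy data to a symbol}

Let $\mathcal G$ be the group of matrices which are holomorphic in $\Real p>0$, and smooth and invertible on the closed half-plane, $p=\infty$ included. Their kernels have the form $C\delta+U(s)$, with $U$ smooth on $[0,\infty)$ and rapidly decreasing with all its derivatives. We need a truncation property.
\begin{itemize}
\item[(T)] For any smooth $U$ on $[0,\infty)$ and any $S>0$, some $g\in\mathcal G$ has a kernel equal to $\delta+U$ on $[0,S]$.
\end{itemize}
Indeed, the Volterra series $\sum_{N\ge1}(-1)^{N-1}U^{*N}/N$ converges in $C^\infty$ on bounded intervals. Cut it off smoothly beyond $S$, and take for $g$ the exponential of its Laplace transform.

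We call a symbol \emph{smooth} if $\det H\ne0$ and $H-J$ is a Schwartz function.

\begin{lemma}
\label{lDirect}
Given smooth Cauchy data on a compact interval $\mathcal I$ of the line $t=0$, there is a smooth symbol for which the points of $\mathcal I$ are regular and $W$ takes these data.
\end{lemma}

\begin{proof}
We may assume that $0$ is interior to $\mathcal I$, and we extend the data with compact support. On $t=0$ we have $Z=xA$ with $A=\diag(c_j)$, and (\ref{Lax}) gives $\partial_x\Psi=(-pA+Q)\Psi$ with $Q=[A,W]$. For $s\ge0$, consider
\[
\partial_xU+[A,\partial_sU]=QU,\qquad \off U(x,0)=W(x),\qquad U_{jj}(0,s)=0 .
\]
The diagonal entries are $U_{jj}=\int_0^x(QU)_{jj}\,\D x$, which involves only $\off U$. Integrating the other entries along their characteristics gives a linear Volterra equation in $s$ for $\off U$, in the space of bounded functions of $x$. It has a unique solution for all $s\ge0$. Differentiating the equation shows that this solution is smooth.

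Let $\Phi(x,p)$ solve $\partial_x\Phi=(-pA+Q)\Phi$, $\Phi(0,p)=I$. Then $\Phi^\sharp J\Phi=J$, and $\check\Phi$ is supported between $c_1x$ and $c_3x$. The distribution $(\delta+U(x,\cdot))*\diag\delta(s-c_jx)$ solves the hyperbolic system $\partial_x\check\Psi+A\partial_s\check\Psi=Q\check\Psi$. By uniqueness it equals $\check\Phi(x,\cdot)*(\delta+U(0,\cdot))$.

Put $\ell=(c_3-c_1)\max_{\mathcal I}|x|$. Apply (T) to $U(0,\cdot)$ with $S=3\ell$, and set $m=\Phi\,g\,e^{pxA}$. For $x\in\mathcal I$, the kernel of $m$ equals $\delta+U(x,\cdot)$ on $s<2\ell$, and it is smooth and rapidly decreasing on $s>\ell$. Also $\det m=\det g$. Hence $m\in\mathcal G$, $m(\infty)=I$, $\off m_1=W(x)$, and $m^\sharp Jm=H_z$ with $H=g^\sharp Jg$.

Both $H$ and $H_z$ are smooth at $p=\infty$. Taking $x\neq0$, we see that $\off H$ vanishes there to infinite order. Scalar factorization provides a diagonal $\phi\in\mathcal G$, with $\phi(\infty)=I$, such that $\phi^\sharp J\phi$ has the same diagonal as $H$ near infinity. Replacing $g,m$ by $g\phi^{-1},m\phi^{-1}$ leaves $\off m_1$ unchanged and makes $H$ a smooth symbol. The factorization $H_z=m^\sharp Jm$ with $m\in\mathcal G$ shows that $\mathcal T_z$ is invertible.
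\end{proof}

\section{The generic $\PVI$ as the limit at large distance}
\label{sLarge}

We now let the symbol jump at $p=0$. We assume that $H$ is smooth on each closed half-axis, with limits $H_\pm=H(\pm i0)$, and that all derivatives of $H-J$ decrease rapidly. We also assume that, everywhere and for both limits,
\begin{equation}
H_{22}<0,\qquad
\begin{pmatrix}H_{11}&H_{13}\\ H_{31}&H_{33}\end{pmatrix}>0 .
\label{qd}
\end{equation}
This is the convex condition $JH+HJ>0$. It is not a smallness assumption. It implies that each principal minor of $H$ is nonzero, with the sign of the corresponding minor of $J$.

Given a sector, let $D_j(p)$ be the principal minor of $H$ on the indices $\{i:z_i\ge z_j\}$, divided by the principal minor on $\{i:z_i>z_j\}$.

\begin{theorem}
\label{thA}
(a) Such a symbol defines a smooth solution $u$ of (\ref{3W}) on the whole plane.

(b) In each sector there is a solution $u^0$ of the reduction (\ref{red}), without poles, such that for every $a<1$
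\begin{equation}
r^{1-i\beta_j}\,u_j(rx,rt)=u_j^0(x,t)+O(r^{1/2-a}),\qquad r\to+\infty,
\label{limit}
\end{equation}
uniformly on compact subsets of the sector. Its parameters are given by (\ref{hom}), (\ref{char}) and
\begin{equation}
b_j=\frac1{2\pi}\log\frac{D_j(-i0)}{D_j(+i0)},\qquad
{\rm spec}\,V=\frac1{2\pi i}\log{\rm spec}\,(H_-^{-1}H_+),
\label{param}
\end{equation}
with the principal branch of the logarithm.

(c) Fix a point in a sector. Every solution of the reduction whose matrix $V$ is small enough at that point is such a limit. In particular $(\beta_1,\beta_2,K_1,K_2)$ fills an open subset of $\mathbb R^4$, and the equation $\PVI$ which integrates $u^0$ is generic.
\end{theorem}

The sectors which contain the $x$-axis show that the Cauchy data have tails of order $1/x$. The formulae (\ref{param}) also connect the six sectors: the eigenvalues of $V$ are common to all of them, while the $b_j$ change across the characteristic lines.

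\begin{proof}
\emph{Existence.} By (\ref{qd}) there is $c>0$ with $\Real\langle J\mathcal T_zv,v\rangle\ge c\|v\|^2$ for all $z$ and $v$. Every point is therefore regular, which proves (a), and $\|\mu-I\|_2$ is bounded uniformly in $z$.

\emph{Triangular factorization.} Fix the sector and $a\in(1/2,1)$. Write $H=N^\sharp DN$, with $D=\diag(D_j)$, $N_{jj}=1$, and $N_{ij}=0$ for $z_i<z_j$. Let $H^0$ and $N^0$ be the functions which are constant on each half-axis and have the same limits at $\pm i0$ as $H$ and $N$.

Let $\phi=\diag(\phi_j)$ be the outer function with $|\phi_j|^2=\sigma_jD_j$ and $\phi(\infty)=I$. The standard expansion of a Cauchy integral at a jump of its density gives
\[
\phi=\gamma\,p^{\Theta}\kappa,\qquad \kappa=I+O(p\log p)\quad(p\to0).
\]
Here $\gamma$ is a constant diagonal matrix, $\Theta$ is given by (\ref{param}), $\kappa^{\pm1}\in\mathcal H^\infty_+$, and the expansion may be differentiated. The triangular matrix $G=(N^0)^{-1}\kappa N$ has diagonal $\kappa$ and satisfies
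\[
H=G^\sharp H^0G,\qquad |p^q\partial_p^q\off G|\le C_q\min(1,|p|^a)\quad(q\ge0).
\]
By dyadic decomposition and integration by parts, the $q$-th derivative of the kernel of $\off G$ is $O(|s|^{-1-a-q})$ for $s\ne0$.

\emph{Truncation.} Let $\chi$ be a smooth function equal to $1$ on $(-\infty,-1]$ and to $0$ on $[-1/2,\infty)$. Let $e_L$ be the function whose kernel is $\chi(s/L)$ times that of $\off G$. Put
\[
G_L=G-e_L,\qquad H_L=G_L^\sharp H^0G_L .
\]
The function $e_L$ decreases rapidly, $\|e_L\|_\infty=O(L^{-a})$, and $\|(1+|p|)e_L\|_2=O(L^{-a-1/2})$. Hence
\begin{equation}
\|H-H_L\|_\infty=O(L^{-a}),\qquad \|H-H_L\|_1+\|H-H_L\|_2=O(L^{-a-1/2}).
\label{est}
\end{equation}
For large $L$, $H_L$ is thus a symbol which satisfies (\ref{qd}) uniformly. Let $m_L,\mu_L,W_L$ be given for it by Lemma \ref{lDress}.

\emph{The limit.} Suppose that $z$ is in the sector and that all $|z_i-z_j|\ge2L$. The kernel of $\off G_L$ is supported in $s\ge-L$. Therefore $(G_L)_z^{\pm1}\in\mathcal H^\infty_+$, and $(G_L)_z=\kappa+O(e^{-L\Real p})$. The matrix $m^0=m_L(G_L)_z^{-1}$ then satisfies
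\begin{equation}
(m^0)^{\pm1}\in\mathcal H^\infty_++\mathcal H^2_+,\qquad
m^{0\sharp}Jm^0=H^0_z,\qquad
m^0=\Big(I+\frac{m^0_1}{p}+o(p^{-1})\Big)\gamma p^\Theta\quad(p\to+\infty),
\label{model}
\end{equation}
with $\off m_1^0=W_L$. The quotient $R$ of two matrices with the first two properties obeys $R^\sharp J=JR^{-1}$, so it is constant by (L). The third property then gives uniqueness. In particular $W^0:=W_L$ does not depend on $L$.

The symbol $H^0$ is invariant under $p\to rp$. Uniqueness therefore implies
\begin{equation}
m^0(rz,p)=r^{-\Theta}m^0(z,rp).
\label{scal}
\end{equation}
This formula extends $m^0$ and $W^0$ to the whole sector and shows that $W^0$ satisfies (\ref{hom}). Since $W_L$ is a smooth solution of the 3WRI, $W^0$ is a solution of the reduction without poles.

\emph{The parameters.} The matrix $\Psi^0=m^0e^{-pZ}=m_Le^{-pZ}G_L^{-1}$ solves (\ref{Lax}). Differentiating (\ref{scal}) at $r=1$ gives
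\begin{equation}
p\,\partial_p\Psi^0=(-pZ+V)\Psi^0 .
\label{iso}
\end{equation}
On the two half-axes $\Psi^0=J(\Psi^0)^{-\sharp}H_\pm$. The monodromy of $\Psi^0$ around $p=0$ is therefore $H_-^{-1}H_+$. Both $\Psi^0$ and its inverse are square integrable near $0$, so the eigenvalues of $V$ have real parts in $(-1/2,1/2)$. This proves (\ref{param}).

\emph{The error.} Let $z$ range over a compact subset of the sector on which $|z_i-z_j|\ge2c>0$, and take $L=cr$. By (\ref{scal}),
\[
\mu_L(rz,p)=(G_L)_{rz}^{-1}\;m^0(z,rp)^{-1}\,r^\Theta .
\]
This is the sum of a uniformly bounded function and a function of $L^2$ norm $O(r^{-1/2})$. Recall that $\mu-I$ is bounded in $L^2$. Then (\ref{comp}) and (\ref{est}) give
\[
|W(rz)-W^0(rz)|\le C\left(\|H-H_L\|_1+\|H-H_L\|_2+r^{-1/2}\|H-H_L\|_\infty\right)=O(r^{-a-1/2}),
\]
which is (\ref{limit}).

\emph{Proof of (c).} Given $z$ and $V$, let $\Psi$ be the canonical solution of (\ref{iso}) which is asymptotic to $p^\Theta e^{-pZ}$ in $-\pi/2<\arg p<3\pi/2$ \cite{BJL}. Its Stokes matrix $S$ for the ray $\arg p=0$ is triangular, with $S_z$ bounded in $\Real p\ge0$. Hence $(\Psi e^{pZ})^{\pm1}$ is bounded near infinity in the closed right half-plane.

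Since $V^\dagger J+JV=0$, the matrix $\Psi^\sharp J\Psi$ takes constant values $H_\pm$ on the two half-axes. These values depend continuously on $V$ and equal $J$ for $V=0$. For small $V$ they satisfy (\ref{qd}), and $\Psi^{\pm1}=O(|p|^{-1/4})$ near $0$. Thus $\Psi e^{pZ}$ has the first two properties in (\ref{model}).

Take any symbol with the limits $H_\pm$; by convexity there are many. Then $\Psi e^{pZ}=Cm^0$ with $C$ constant and $C^\dagger JC=J$. Letting $p\to+\infty$ shows that the two exponents $\Theta$ agree and that $C$ is diagonal, hence unitary. After conjugating the symbol by $C$, the limit $u^0$ has the prescribed matrix $V$ at $z$.
\end{proof}

\section{Local singularity analysis of the general solution}
\label{sLocal}

We show that every singularity is produced from a smooth solution by an explicit Darboux transformation.

\subsection{A Darboux transformation of order $n$}

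Let $\tilde W$ be a smooth solution near $z=0$, which we call the seed. Let $\Phi(z,p)$ be the corresponding solution of (\ref{Lax}) with $\Phi(0,p)=I$. It is entire in $p$, and $\Phi^\sharp J\Phi=J$.

Fix an integer $n\ge1$ and a vector $f\neq0$ with $f^\dagger Jf=0$. Choose a basis $(f'',f',f)$ whose Gram matrix for $J$ is the antidiagonal matrix $D_0$ with entries $1$. Put
\[
F(p)=(p^nf'',\,f',\,p^{-n}f),
\]
so that $F^\sharp JF$ is constant. The vector $y=\Phi f$ satisfies $y^\sharp Jy=0$. We may therefore expand
\[
y(p)=\sum_{a\ge0}y_a(-p)^a,\qquad
\frac{y^\sharp(q)\,J\,y(p)}{q-p}=\sum_{a,b\ge0}\Omega_{ab}\,q^a(-p)^b .
\]
Equation (\ref{Lax}) gives
\begin{equation}
\partial_j\Omega_{ab}=\sigma_j\,\bar y_{a,j}\,y_{b,j},\qquad \Omega_{ab}(0)=0 .
\label{dOm}
\end{equation}
From now on $\Omega$ is the Hermitian matrix $(\Omega_{ab})_{0\le a,b<n}$, and $Y=(y_0,\dots,y_{n-1})$.

\begin{lemma}
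\label{lDarboux}
(a) Where $\det\Omega\ne0$, there is a matrix $R=I+R_1/p+\cdots$, polynomial in $1/p$, such that $R^\sharp JR=J$ and $\Xi=R\Phi F$ is entire with entire inverse. One has $R_1=Y\Omega^{-1}Y^\dagger J$, and
\begin{equation}
W=\tilde W+\off\big(Y\Omega^{-1}Y^\dagger J\big)
\label{Darb}
\end{equation}
solves the 3WRI.

(b) Where $\det\Omega=0$, there is a nonzero row vector $\rho=O(1/p)$, polynomial in $1/p$, such that $\rho\,\Phi F$ is entire.
\end{lemma}

\begin{proof}
For $a<n$, let $\pi_a=\sum_{c\le a}y_c^\dagger J\,p^{c-a-1}$ be the polar part of $p^{-a-1}y^\sharp J$. These rows are linearly independent, because $y_0\neq0$. The function $p^n\pi_a\Phi f''$ is entire. So is $\pi_a\Phi f'$, because $y^\sharp J\Phi f'=f^\dagger Jf'=0$. Since $\pi_a$ is the coefficient of $q^a$ in $y^\sharp(q)J/(p-q)$, we also have
\[
\pi_a\,y=-\sum_{b\ge0}\Omega_{ab}(-p)^b .
\]
In case (b), take $\rho=\sum\rho_a\pi_a$, where $(\rho_a)$ is a left null vector of $\Omega$.

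In case (a), take $R=I+\sum_a(Y\Omega^{-1})_a\pi_a$, where the subscript denotes a column. Then $Ry=O(p^n)$, so $\Xi$ is entire. It follows that $\det R$ is entire, hence equal to $1$, and $\Xi^{-1}$ is entire. Likewise $RJR^\sharp=\Xi(F^\sharp JF)^{-1}\Xi^\sharp$ is entire, hence equal to $J$.

For $\Psi=R\Phi$, the matrix $(\partial_j\Psi)\Psi^{-1}=(\partial_j\Xi)\Xi^{-1}$ is entire. At infinity it equals $-pE_j+[E_j,\tilde W+R_1]+O(1/p)$. So $\Psi$ solves (\ref{Lax}) with the potential (\ref{Darb}), and $W^\dagger J=JW$ because $\Omega$ is Hermitian.
\end{proof}

\subsection{Case of an arbitrary singular point}

\begin{lemma}
\label{lNormal}
Let $z=0$ be a singular point of a smooth symbol $H$. There are a seed $\tilde W$, an integer $n\ge1$ and a vector $f$ as above with the following properties. Near $0$, the singular points are the zeros of $\det\Omega$, and at the other points the solution defined by $H$ is (\ref{Darb}).
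\end{lemma}

Replacing $H$ by $H_{z^0}$ moves any singular point $z^0$ to the origin.

\begin{proof}
\emph{Normal form of $H$.} Put $\omega=(p-1)/(p+1)$. Birkhoff's theorem for smooth loops \cite{PS,CG} gives
\[
H=h_-\diag(\omega^{n_1},\omega^{n_2},\omega^{n_3})\,h,\qquad h,\,h_-^\sharp\in\mathcal G,\qquad n_1\ge n_2\ge n_3 .
\]
The Toeplitz operator is invertible if and only if all the indices $n_j$ vanish \cite{CG}. In that case the factor $m$ of Lemma \ref{lDress} belongs to $\mathcal G$.

Since $\det H$ is real, $\sum n_j=0$. The entry $(i,j)$ of $P=h^{-\sharp}Hh^{-1}$ contains only powers of $\omega$ with exponent at most $n_j$. As $P$ is Hermitian, these exponents are also at least $-n_i$. Because $\det P\ne0$, some permutation $\tau$ satisfies $n_i+n_{\tau(i)}\ge0$ for all $i$, and these sums must then vanish. The indices are therefore $(n,0,-n)$, with $n\ge1$.

It follows that $P_{23}=P_{33}=0$, that $P_{22}$ is constant, and that $P_{13}$ is a nonzero multiple of $\omega^{-n}$. We remove $P_{12}$ and $P_{11}$ by adding to the first two columns the third one multiplied by polynomials in $\omega$, and performing the adjoint operations on the rows. The signature forces $P_{22}>0$. After a constant rescaling we obtain a new $h\in\mathcal G$ with
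\[
H=h^\sharp\begin{pmatrix}0&0&\omega^{-n}\\0&1&0\\ \omega^n&0&0\end{pmatrix}h
=(\Gamma h)^\sharp D_0\,\Gamma h,\qquad
\Gamma=\diag(\nu^{-n},1,\nu^n),\quad \nu=1+\frac1p .
\]
Let $C=h(\infty)$, so that $C^\dagger D_0C=J$, and let $(f'',f',f)$ be the columns of $C^{-1}$. The matrix $\hat h=C^{-1}\Gamma h$ satisfies
\[
\hat h^\sharp J\hat h=H,\qquad \hat h(\infty)=I,\qquad
\hat h=F\Delta h,\quad\Delta=\diag\big((p+1)^{-n},1,(p+1)^n\big).
\]

\emph{The seed.} By (T), there is a scalar $\tilde\nu\in\mathcal G$ with the same kernel as $\nu$ on $[0,1]$. Replacing $\nu$ by $\tilde\nu$ in $\hat h$ gives $\tilde h\in\mathcal G$. For every $N$, one has $\hat h-\tilde h=O(|p|^{-N}e^{-\Real p})$ at infinity in the closed right half-plane.

Hence $\tilde H=\tilde h^\sharp J\tilde h$ is a smooth symbol, and the origin is regular for it. Let $\tilde m$ and $\tilde W$ be its factor and its solution near $0$. By Lemma \ref{lDress}, $\tilde m=\Phi\tilde he^{pZ}$. When all $|z_i-z_j|\le1$, this gives
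\begin{equation}
\Phi\hat he^{pZ}=\tilde m\,\Big(I+\big(\tilde h^{-1}(\hat h-\tilde h)\big)_z\Big)=\tilde m+O(|p|^{-N}).
\label{flat}
\end{equation}

\emph{Conclusion.} If $\det\Omega\ne0$, put $m=R\Phi\hat he^{pZ}=\Xi\Delta he^{pZ}$. The second expression shows that $m$ is holomorphic in the right half-plane, and continuous and invertible up to the axis. The first one shows that $m^\sharp Jm=H_z$ and, by (\ref{flat}), that $m=I+(R_1+\tilde m_1)/p+O(p^{-2})$. So $z$ is regular and $W$ is given by (\ref{Darb}).

If $\det\Omega=0$, the row $v=\rho\,\Phi\hat he^{pZ}=(\rho\Phi F)\Delta he^{pZ}$ is a nonzero element of $\mathcal H^2_+$. Moreover
\[
vH_z^{-1}=\rho J(\Phi\hat he^{pZ})^{-\sharp}=(\rho\Phi F)(F^\sharp JF)^{-1}(\Delta h)^{-\sharp}e^{pZ}
\]
belongs to $\mathcal H^2_-$. Thus $(vH_z^{-1})^\sharp$ is a nonzero null vector of $\mathcal T_z$, and $z$ is singular.
\end{proof}

\section{The rational solutions of the reduction as blow-up profiles}
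\label{sProfiles}

\subsection{The profiles}

By translation invariance we may work in the plane $z=(\xi,0,\eta)$, where
\[
\xi=(c_1-c_2)(x-c_3t),\qquad \eta=(c_3-c_2)(x-c_1t).
\]
Both coordinates increase with $t$, and the open backward cone of the origin is $\xi<0$, $\eta<0$. By (\ref{dOm}), $\Omega$ is a nondecreasing function of $\xi$ and of $\eta$.

Normalize $f$ by $|f_2|=1$, so that $|f_1|^2=\alpha$ and $|f_3|^2=1-\alpha$ with $0\le\alpha\le1$. For the zero seed, $y_{a,j}=f_jz_j^a/a!$ and $\Omega_{ab}=M_{ab}/(a!\,b!)$, where $M$ is a Hankel matrix. Formula (\ref{Darb}) becomes, for $i\ne j$,
\begin{equation}
W^{n,f}_{ij}=\sigma_jf_i\bar f_j\sum_{a,b=0}^{n-1}z_i^a\,(M^{-1})_{ab}\,z_j^b,\qquad
M_{ab}=\frac{\alpha\,\xi^{a+b+1}+(1-\alpha)\,\eta^{a+b+1}}{a+b+1}.
\label{prof}
\end{equation}
The matrix $M$ is negative definite in the open backward cone.

The solution (\ref{prof}) is rational and homogeneous of degree $-1$, so it belongs to the reduction with $\Theta=0$. For $\Psi=Re^{-pZ}=\Xi F^{-1}$, the matrix
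\[
p(\partial_p\Psi)\Psi^{-1}=p(\partial_p\Xi)\Xi^{-1}+\Xi\diag(-n,0,n)\,\Xi^{-1}
\]
is entire. Its behaviour at infinity shows that it equals $-pZ+V$. Therefore $V$ has the eigenvalues $-n,0,n$, and (\ref{char}) gives
\begin{equation}
\beta_j=0,\qquad K_1=-n^2,\qquad K_2=0 .
\label{Kn}
\end{equation}
In particular $W^{n,f}$ vanishes nowhere in the backward cone. In the notation of \cite[\S5]{CGM}, these values correspond to the exponents $(\Theta_\infty,\theta_0,\theta_1,\theta_x)=(2n,0,0,0)$ of $\PVI$.

\begin{lemma}
\label{lZeros}
For $0<\alpha<1$, the real zeros of $\det M$ form exactly $n$ lines through the origin. These lines lie in $\xi\eta<0$ and are simple zeros.
\end{lemma}

\begin{proof}
The determinant is homogeneous of degree $n^2$. The matrix $M$ represents the form
\[
\langle P,Q\rangle=\alpha\int_0^\xi PQ\,\D s+(1-\alpha)\int_0^\eta PQ\,\D s
\]
on real polynomials of degree less than $n$. This form is definite when $\xi\eta\ge0$ and $(\xi,\eta)\neq0$.

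Fix $\eta=-1$ and let $\xi$ run from $0$ to $+\infty$. The form passes from negative definite to positive definite, and $\partial_\xi\langle P,P\rangle=\alpha P(\xi)^2$. It is enough to show that a polynomial $P$ in the null space with $P(\xi)=0$ vanishes identically. The null space then has dimension at most one, and the $n$ eigenvalues cross zero one at a time, with positive derivative.

For such a $P$ we have
\[
0=\langle P,P+2sP'\rangle=(1-\alpha)\eta P(\eta)^2,\qquad
0=\langle P,2P'\rangle=(1-\alpha)P(\eta)^2-P(0)^2 .
\]
Hence $P(\eta)=P(0)=0$, and an integration by parts shows that $P'$ is in the null space too. Then
\[
0=\langle P',2sP'+2s^2P''\rangle=\alpha\xi^2P'(\xi)^2+(1-\alpha)\eta^2P'(\eta)^2,
\]
so $P'(\xi)=0$. By induction all the derivatives of $P$ vanish at $\xi$.
\end{proof}

\subsection{Classification of the blow-up points}

Take arbitrary $C^\infty$ Cauchy data on the line $t=0$. The \emph{triangle} of a point is the part of its closed backward cone lying in $t\ge0$. Let $\mathcal D$ be the set of points such that a smooth solution exists on a neighbourhood of their triangle. By finite speed of propagation, $\mathcal D=\{0\le t<T(x)\}$, where $T$ is either identically infinite or a Lipschitz function. In the second case its graph is the blow-up curve.

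\begin{theorem}
\label{thB}
Assume that $T$ is finite.

(a) For every $x_0$ there is a pair $(n,f)$ such that
\begin{equation}
\varepsilon\,W\big(x_0+\varepsilon x,\;T(x_0)+\varepsilon t\big)=W^{n,f}(x,t)+O(\varepsilon),\qquad\varepsilon\to0^+,
\label{blow}
\end{equation}
together with all derivatives, uniformly on compact subsets of the open backward cone. The limit is the solution (\ref{prof}) of the reduction, with the parameters (\ref{Kn}). Every pair $(n,f)$ occurs for some compactly supported data.

(b) The pair determines the shape of the blow-up curve at $x_0$.
\begin{itemize}
\item If $n=1$, then $T$ is smooth near $x_0$, and each $(T(x)-t)\,u_j$ is smooth up to the curve.
\item If $n\ge2$ and $0<\alpha<1$, then near $x_0$ the function $T$ is the minimum of $n$ smooth functions. They agree at $x_0$, where they have distinct slopes in $(1/c_1,1/c_3)$. So $x_0$ is an isolated corner.
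\item If $\alpha$ is $0$ or $1$, then $T$ is differentiable at $x_0$, with the characteristic slope $1/c_1$ or $1/c_3$.
\end{itemize}

(c) For compactly supported data, the first blow-up time $T_*=\min T$ is reached only at points with $n=1$, and
\[
\lim_{t\to T_*}\;(T_*-t)\,\max_x|u_j(x,t)|=1,\qquad j=1,2,3 .
\]
\end{theorem}

\begin{proof}
\emph{Scaling of (\ref{Darb}).} For any seed, $\varepsilon\tilde W(\varepsilon z)$ is again a seed. It is smooth in $\varepsilon$ and vanishes at $\varepsilon=0$. Its fundamental solution is $\Phi(\varepsilon z,p/\varepsilon)$, so the quantities attached to it are
\[
\varepsilon^{-a}y_a(\varepsilon z),\qquad \varepsilon^{-a-b-1}\Omega_{ab}(\varepsilon z),\qquad \varepsilon W(\varepsilon z).
\]
The first two are therefore smooth in $(\varepsilon,z)$, including at $\varepsilon=0$, where they take their values for the zero seed. This has three consequences.
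\begin{itemize}
\item[(i)] $\varepsilon W(\varepsilon z)=W^{n,f}(z)+O(\varepsilon)$, with all derivatives, locally uniformly where $\det M\ne0$.
\item[(ii)] $\Omega$ is negative definite near the origin in each closed subcone of the open backward cone.
\item[(iii)] $\varepsilon^{-n^2}\det\Omega(\varepsilon z)$ is smooth, and it equals a nonzero multiple of $\det M(z)$ at $\varepsilon=0$.
\end{itemize}

\emph{The blow-up points are singular points.} Take the symbol of Lemma \ref{lDirect} for a large interval $\mathcal I$, and consider only points whose triangle has its base inside $\mathcal I$. If such a triangle contains no singular point, its vertex is in $\mathcal D$ by Lemma \ref{lDress}.

Conversely, suppose that the triangle contains singular points, and take an earliest one. Below it, the solution of the Cauchy problem is the one given by the symbol, by uniqueness. This solution is unbounded, by Lemma \ref{lNormal} and (i). So the vertex is not in $\mathcal D$.

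The triangle of $P_0=(x_0,T(x_0))$ thus contains a singular point $P$. This point lies on one of the two characteristic sides, because the rest of the triangle is in $\mathcal D$. Suppose that $P\ne P_0$, and apply Lemma \ref{lNormal} at $P$.

A point of $\mathcal D$ close to $P$ is joined, by a short vertical segment in $\mathcal D$, to a point where (ii) applies. Since $\det\Omega\ne0$ on this segment, $\Omega$ is negative definite on $\mathcal D$ near $P$. Hence $\Omega\le0$ on the side, which lies in the closure of $\mathcal D$. But monotonicity gives $\Omega\ge0$ on the side above $P$. So $\Omega=0$ there, and the points of the side just above $P$ are singular. As the singular set is closed, $P_0$ is singular.

Lemma \ref{lNormal} at $P_0$ and (i) now give (\ref{blow}). Moreover, for $x$ near $x_0$, $T(x)$ is the first zero of $\det\Omega$ on the vertical line through $x$.

\emph{Proof of (b).} If $n=1$, then $\Omega$ is a scalar, and $\partial_t\Omega>0$ by (\ref{dOm}). The implicit function theorem and (\ref{Darb}) give the first case.

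If $0<\alpha<1$, then (iii), Lemma \ref{lZeros} and the implicit function theorem show that the zeros of $\det\Omega$ form $n$ smooth curves through $P_0$. These curves are tangent to the $n$ lines of Lemma \ref{lZeros}. This gives the second case.

If $\alpha$ is $0$ or $1$, then $\det M$ is a nonzero multiple of $\eta^{n^2}$ or of $\xi^{n^2}$. By (iii), the zeros of $\det\Omega$ are tangent to the corresponding characteristic.

\emph{Every pair occurs.} It suffices to find a seed for which $\Omega$ is negative definite on the closed backward cone, near the vertex and except at the vertex. Indeed, we may then restrict (\ref{Darb}) to a nearby horizontal section of the cone, and extend the restriction to compactly supported data. By monotonicity, only the two sides of the cone need to be checked.

For $0<\alpha<1$ the zero seed works. For $\alpha=1$, choose a seed with $\tilde W_{31}f_1+\tilde W_{32}f_2\ne0$ at the origin. On the side $\xi=0$, equation (\ref{Lax}) reads
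\[
\partial_\eta y_{a,3}=y_{a-1,3}+\tilde W_{31}y_{a,1}+\tilde W_{32}y_{a,2},\qquad
\partial_\eta y_{a,i}=-\tilde W_{i3}\,y_{a,3}\quad(i=1,2),
\]
with $y_{-1}=0$. So $y_{a,3}$ vanishes at the origin to order exactly $a+1$. On the side $\eta=0$, the function $y_{a,1}$ vanishes to order exactly $a$. On each side, (\ref{dOm}) expresses $-\Omega$ as the Gram matrix of linearly independent functions, so $\Omega$ is negative definite. The case $\alpha=0$ is symmetric.

\emph{Proof of (c).} For compactly supported data, $T(x)\to\infty$ as $|x|\to\infty$, so the minimum is attained. By (b), a point where it is attained has $n=1$, since the corners are concave and the characteristic slopes are nonzero.

Near such a point, $u_j=g_j(x,t)/(T(x)-t)$ with $g_j$ smooth. As $T'(x_0)=0$, the profile is $-g_j(P_0)/t$. It solves (\ref{3W}), so $g_j=i\bar g_k\bar g_l$ at $P_0$. The $g_j(P_0)$ do not all vanish, hence $|g_j(P_0)|=1$ for each $j$. The limit follows, because $T(x)-t\ge T_*-t$ with equality at $x_0$, and because $u$ is bounded away from the points where $T=T_*$.
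\end{proof}

Theorem \ref{thB} also gives information on the reduction itself. Suppose that a nonzero solution (\ref{red}) is smooth on the closed backward cone without its vertex. It then solves a smooth Cauchy problem and blows up at the vertex, so by homogeneity it equals its own profile. For $\alpha=0$ or $1$, the profile is singular on one side of the cone. The solutions (\ref{prof}) with $0<\alpha<1$ are therefore the only nonzero solutions of the reduction which are smooth on the whole backward cone, including the three characteristics.

\section{Link with previous works}
\label{sLink}

The linear system (\ref{iso}) is the third order Lax pair of $\PVI$ found by Harnad \cite{Harnad} and identified with that of the reduction in \cite{CGM,KK}. Its monodromy is studied in \cite{DG}. The known large time results for the three-wave system treat localized data and lead to separated packets and solitons \cite{Kaup,YF}, with no Painlev\'e region. In Theorem \ref{thA}, the jump of the symbol is what creates such a region. The triangular and scalar factorizations in its proof are those of Deift and Zhou \cite{DZ}. We replace the deformation of contours by the truncation $G\to G_L$.

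The occurrence of explosions was analysed by inverse scattering in \cite{Kaup,KRB}, and classes of exploding solutions are studied in \cite{CS,Romano}. The Painlev\'e test recalled in \cite[\S2]{CGM} yields one family of simple poles on a smooth noncharacteristic curve. This is the case $n=1$, $0<\alpha<1$ of Theorem \ref{thB}. The other cases lie outside the assumptions of the test.

The model for Theorem \ref{thB} is the work of Merle and Zaag on the one-dimensional semilinear wave equation \cite{MZ1,MZ2}. There, corners of the blow-up curve occur only at characteristic points. Here they have two noncharacteristic tangents.

Several of our tools are classical. Lemma \ref{lDress} is the dressing method \cite{ZS}. A local form of inverse scattering, in the spirit of Lemma \ref{lDirect}, was used for holomorphic solutions by Domrin \cite{Domrin}. Transformations such as (\ref{Darb}) belong to the generalized Darboux transformations of Sakhnovich \cite{Sakh}. The Hermitian normal form in Lemma \ref{lNormal} is a case of a theorem of Nikolaichuk and Spitkovskii \cite{NS}. For scalar Lax operators, the idea of removing the singularity at a Birkhoff stratum by B\"acklund transformations is due to Adler and van Moerbeke \cite{AvM}. Finally, $\det M$ is the Hankel determinant of a Legendre weight with one jump, which is a known tau function of $\PVI$ \cite{FW}.

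\section{Conclusion}

The reduction of the 3WRI to $\PVI$ describes both the far field of global solutions and the neighbourhood of every blow-up point. The far field involves the generic $\PVI$, and the blow-up points involve exactly the rational solutions (\ref{prof}).

Theorem \ref{thB} holds for all smooth data. Theorem \ref{thA}, on the other hand, is stated in terms of the symbol. We have not characterized the Cauchy data with $1/x$ tails whose symbol has limits at $\pm i0$, and the estimate (\ref{limit}) is not uniform near the characteristic lines. Both questions remain open.

A further question concerns larger matrices. The signature $(2,1)$ allows only one pair of nonzero indices $\pm n$. A form $J$ of signature $(2,2)$ allows two pairs, and the corresponding blow-up profiles remain to be classified.

\begin{thebibliography}{99}

\bibitem{AvM} M.~Adler and P.~van Moerbeke, Birkhoff strata, B\"acklund transformations, and regularization of isospectral operators, Adv.~Math.~{\bf 108} (1994) 140--204.

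\bibitem{BJL} W.~Balser, W.~B.~Jurkat and D.~A.~Lutz, Birkhoff invariants and Stokes' multipliers for meromorphic linear differential equations, J.~Math.~Anal.~Appl.~{\bf 71} (1979) 48--94.

\bibitem{CS} Z.~Cheng and H.~Segur, Qualitative analysis of three-wave interaction with periodic boundary condition, arXiv:1603.00915.

\bibitem{CG} K.~Clancey and I.~Gohberg, \textit{Factorization of matrix functions and singular integral operators} (Birkh\"auser, Basel, 1981).

\bibitem{CGM} R.~Conte, A.~M.~Grundland and M.~Musette, A reduction of the resonant three-wave interaction to the generic sixth Painlev\'e equation, J.~Phys.~A {\bf 39} (2006) 12115--12127, arXiv:nlin/0604011.

\bibitem{DG} G.~Degano and D.~Guzzetti, The sixth Painlev\'e equation as isomonodromy deformation of an irregular system: monodromy data, coalescing eigenvalues, locally holomorphic transcendents and Frobenius manifolds, Nonlinearity {\bf 36} (2023) 4110.

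\bibitem{DZ} P.~Deift and X.~Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems, Ann.~of Math.~{\bf 137} (1993) 295--368.

\bibitem{Domrin} A.~V.~Domrin, Meromorphic extension of solutions of soliton equations, Izv.~Math.~{\bf 74} (2010) 461--480.

\bibitem{FLMS} A.~Fokas, R.~A.~Leo, L.~Martina and G.~Soliani, The scaling reduction of the three-wave resonant system and the Painlev\'e VI equation, Phys.~Lett.~A {\bf 115} (1986) 329--332.

\bibitem{FW} P.~J.~Forrester and N.~S.~Witte, Application of the $\tau$-function theory of Painlev\'e equations to random matrices: PVI, the JUE, CyUE, cJUE and scaled limits, Nagoya Math.~J.~{\bf 174} (2004) 29--114.

\bibitem{Harnad} J.~Harnad, Dual isomonodromic deformations and moment maps to loop algebras, Commun.~Math.~Phys.~{\bf 166} (1994) 337--365.

\bibitem{JKT} N.~Joshi, A.~V.~Kitaev and P.~A.~Treharne, On the linearization of the Painlev\'e III--VI equations and reductions of the three-wave resonant system, J.~Math.~Phys.~{\bf 48} (2007) 103512, arXiv:0706.1750.

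\bibitem{KK} S.~Kakei and T.~Kikuchi, The sixth Painlev\'e equation as similarity reduction of $\widehat{\mathfrak{gl}}_3$ hierarchy, arXiv:nlin/0508021; Lett.~Math.~Phys.~{\bf 79} (2007) 221--234.

\bibitem{Kaup} D.~J.~Kaup, The three-wave interaction --- a nondispersive phenomenon, Stud.~Appl.~Math.~{\bf 55} (1976) 9--44.

\bibitem{KRB} D.~J.~Kaup, A.~Reiman and A.~Bers, Space-time evolution of nonlinear three-wave interactions.~I, Rev.~Mod.~Phys.~{\bf 51} (1979) 275--309.

\bibitem{Kitaev} A.~V.~Kitaev, On similarity reductions of the three-wave resonant system to the Painlev\'e equations, J.~Phys.~A {\bf 23} (1990) 3543--3553.

\bibitem{MZ1} F.~Merle and H.~Zaag, Existence and universality of the blow-up profile for the semilinear wave equation in one space dimension, J.~Funct.~Anal.~{\bf 253} (2007) 43--121.

\bibitem{MZ2} F.~Merle and H.~Zaag, Existence and classification of characteristic points at blow-up for a semilinear wave equation in one space dimension, Amer.~J.~Math.~{\bf 134} (2012) 581--648.

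\bibitem{NS} A.~M.~Nikolaichuk and I.~M.~Spitkovskii, Factorization of Hermitian matrix-functions and its applications to boundary-value problems, Ukrainian Math.~J.~{\bf 27} (1975) 629--636.

\bibitem{PS} A.~Pressley and G.~Segal, \textit{Loop groups} (Oxford University Press, 1986), chapter 8.

\bibitem{Romano} M.~Romano, Explosive solutions of the three-wave resonant interaction system and their onset from linear instability, Nonlinearity {\bf 39} (2026), no.~4.

\bibitem{Sakh} A.~Sakhnovich, Generalized B\"acklund--Darboux transformation: conservation laws, rational extensions and bispectrality, arXiv:1505.01641.

\bibitem{YF} Y.~Yang and E.~Fan, On the asymptotic stability of $N$-soliton solutions of the three-wave resonant interaction equation, arXiv:2101.03512.

\bibitem{ZM} V.~E.~Zakharov and S.~V.~Manakov, Resonant interaction of wave packets in nonlinear media, JETP Letters {\bf 18} (1973) 243--245.

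\bibitem{ZS} V.~E.~Zakharov and A.~B.~Shabat, Integration of nonlinear equations of mathematical physics by the method of inverse scattering.~II, Funct.~Anal.~Appl.~{\bf 13} (1979) 166--174.

\end{thebibliography}

\end{document}
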